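\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\drp{$\overline{\rm DR}'$}

\begin{document}

\begin{center}
{\Large\bf Degeneracy does not decouple heavy squarks from the weak scale:\\[2mm]
three- and four-loop contributions to naturalness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
First and second generation scalars at tens of TeV ease the SUSY flavor and CP problems. Four patterns of degeneracy cancel their one-loop contribution to electroweak fine-tuning, and the two-loop remainder is known. We show that this remainder receives a correction of order one at the next order. For an arbitrary heavy spectrum we obtain in closed form
1.~all three-loop Yukawa-dependent corrections to the Higgs and third generation soft masses that grow with the heavy masses, and
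2.~the four-loop correction of order $y_t^4g_3^4$ to $m_{H_u}^2$.
The three-loop term of order $y_t^2g_3^4$ is strictly negative for every spectrum and every renormalization scale, so no degeneracy can remove it. It is as large as the two-loop term and opposes it. For 30 TeV scalars the two-loop result would make all four patterns unnatural. The three-loop terms reverse this verdict for the squark/slepton and $SO(10)$ patterns, and marginally for $SU(5)$, while separate left/right degeneracy is limited to about 23 TeV.
\end{abstract}

\section{Introduction}

Softly broken supersymmetry keeps the weak scale stable against physics at much higher energies. Generic soft terms, however, give
\begin{itemize}
\item flavor violation far above what is seen in kaon mixing and lepton decays, and
\item electric dipole moments above present limits.
\end{itemize}
Both effects fall off if the scalars of the first two generations are very heavy~\cite{ckn}. The price is a possible loss of naturalness. The $Z$ mass obeys
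\be
\frac{m_Z^2}{2}=\frac{m_{H_d}^2+\Sigma_d^d-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}-\mu^2 ,
\label{mz}
\ee
where the $\Sigma$'s are loop corrections evaluated at $Q^2=m_{\tilde t_1}m_{\tilde t_2}$. The measure $\Delta_{EW}$ is the largest entry on the right in units of $m_Z^2/2$, and $\Delta_{EW}\lesssim30$ is usually called natural~\cite{rns}.

Let $\kappa=1/16\pi^2$. A heavy multiplet $i$ has scalar mass $m_i$, dimension $d_i$ and hypercharge $Y_i$, and we write $L_i=\ln(m_i^2/Q^2)$. The gauge factors are labelled by $\alpha=Y,2,3$, with Casimirs $C_{\alpha i}$ and Dynkin indices $T_{\alpha i}$ (so $C_{Yi}=Y_i^2$ and $T_{Yi}=d_iY_i^2$). The hypercharge $D$-term tadpole shifts the mass of a light scalar $j$ by~\cite{ag,hkn,tam}
\be
\delta_Dm_j^2=\kappa g_Y^2Y_j\sum_id_iY_im_i^2\Big[L_i-1+\kappa\Big(4L_i-6+\frac{2\pi^2}{3}\Big)\sum_\alpha g_\alpha^2C_{\alpha i}\Big],
\label{FI}
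\ee
up to two-loop terms proportional to the one-loop sum. Baer, Barger, Padeffke-Kirkland and Tata~\cite{bbpt} noted that the one-loop term spoils naturalness above about 10 TeV unless it cancels. They identified four degeneracy patterns for which it does:
\begin{enumerate}
\item squarks and sleptons separately, $\{Q,U,D\}$ and $\{L,E\}$;
\item left and right separately, $\{Q,L\}$ and $\{U,D,E\}$;
\item $SU(5)$ multiplets, $\{Q,U,E\}$ and $\{D,L\}$;
\item a whole generation, as in $SO(10)$.
\end{enumerate}
At one loop the four are equally good and leave the masses unbounded. Recent natural spectra with 20--40 TeV scalars combine two-loop running with one-loop $\Sigma$'s~\cite{bbz}.

Several effects beyond one loop are known. Heavy scalars enter the two-loop running of the light soft masses~\cite{dg,am}, and the two-loop thresholds were found in Refs.~\cite{ag,hkn,tam}. At leading logarithm, the direct effect on $m_{H_u}^2$ competes with an effect transmitted by the stops~\cite{dg,hardy}. Giudice and Rattazzi~\cite{gr} computed the three-loop $y_t^2g_3^4$ Higgs mass in gauge mediation. Their method expands in SUSY breaking over a supersymmetric messenger mass, so it does not apply to a heavy squark whose partner is massless. Martin~\cite{martin} has expressed the general three-loop potential in terms of basis integrals. To our knowledge the heavy-sfermion threshold has not been extracted from it, and no four-loop term has been computed.

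The purpose of this paper is to obtain these thresholds and to see what they imply for the four patterns. We use the current correlators of general gauge mediation~\cite{ggm}. We also use their operator product expansion (OPE), which was applied to the SUSY-breaking sector in Ref.~\cite{ope} and is applied here to the light fields.

\section{Results}

We neglect the Yukawa couplings of the heavy multiplets. Flavor mixing among them can then be rotated away, and the $m_i^2$ are arbitrary positive eigenvalues. We keep terms proportional to $m_i^2$ and drop corrections of relative order $m_{\rm light}^2/m_i^2$. Parameters are in the \drp\ scheme~\cite{drp}, and we make the usual assumption that dimensional reduction preserves the SUSY Ward identities.

Let $\delta m_j^2$ be the mass parameter in the theory without the heavy scalars minus that in the MSSM, both at the scale $Q$. The heavy contribution to $\Sigma_u^u$ is $\delta m_{H_u}^2$, with the light-particle loops in Eq.~(\ref{mz}) evaluated using the shifted masses.\footnote{For unmixed stops this convention is immaterial at order $y_t^2g_3^4$. A common shift of the stop masses changes their one-loop term in proportion to $\ln(m_{\tilde t_1}^2m_{\tilde t_2}^2/Q^4)$, which vanishes at the standard scale.}

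The couplings $a_f=\kappa y_f^2$, $f=t,b,\tau$, join the fields $(H_u,Q_3,U_3)$, $(H_d,Q_3,D_3)$ and $(H_d,L_3,E_3)$. They contribute $n_{fj}a_f$ to the anomalous dimension $\gamma_j$, with $n_{fj}=(3,1,2)$, $(3,1,2)$ and $(1,1,2)$ respectively. Let ${\cal C}_{\alpha f}$ be the sum of the Casimirs of the three fields, and define
\be
\ell_i=L_i+2-\frac{\pi^2}{3},\qquad P(\ell)=(\ell+1)^2+p_0,\qquad
p_0=13-8\zeta_3-\Big(\frac{\pi^2}{3}-3\Big)^2\simeq3.30 .
\ee
Our first result is that, in addition to Eq.~(\ref{FI}),
\be
\boxed{\;\delta m_j^2=4\kappa^2\sum_{\alpha,i}g_\alpha^4T_{\alpha i}m_i^2
\Big\{C_{\alpha j}\ell_i+\sum_fn_{fj}a_f\Big[C_{\alpha j}(2\ell_i-1)-\tfrac12{\cal C}_{\alpha f}P(\ell_i)\Big]\Big\}.\;}
\label{three}
\ee
The first term is the two-loop result of Refs.~\cite{ag,hkn}. The second is the complete Yukawa-dependent part at three loops. Our second result extends the top/QCD part to four loops:
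\be
\boxed{\;\Sigma_u^u\supset16\kappa^2g_3^4\sum_iT_{3i}m_i^2
\Big\{-a_tP(\ell_i)+3a_t^2\big[P(\ell_i)+(6\zeta_3-4)\ell_i+2-4\zeta_3-3\zeta_4\big]\Big\}.\;}
\label{four}
\ee
We first derive a formula valid to all orders in the Yukawa couplings, and then evaluate it.

\paragraph{The heavy loop.}
At order $g^4$ the heavy fields enter either through the $D$ tadpole or through the self-energy of a vector multiplet. The tadpole acquires no Yukawa dependence at this order: it attaches at zero momentum, so the light subgraph is scaleless. For the self-energy it suffices to treat one gauge factor and one heavy multiplet, with index $T$ and $x=m_i^2$.

We use Euclidean momenta in $d=4-2\eps$, with the $\overline{\rm MS}$ factor $(Q^2e^{\gamma_E}/4\pi)^\eps$ included in $\int_k$. Set
\[
A=\int_k\frac1{k^2+x},\qquad B_{xy}=\int_k\frac1{(k^2+x)((k+p)^2+y)} .
\]
Self-energies multiply the kinetic terms by $1+g^2\Pi$. For the auxiliary field, gaugino, vector and $\eps$-scalars, the heavy multiplet gives
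\be
\begin{gathered}
\Pi_D=TB_{xx},\qquad p^2\Pi_\lambda=T\big[(p^2+x)B_{x0}+A\big],\\
p^2\big[(d-1)\Pi_V+2\eps\Pi_\eps\big]=T\big[4A+(4x+p^2)B_{xx}+2p^2B_{00}\big].
\end{gathered}
\ee
Their supertrace $W=(d-1)\Pi_V+2\eps\Pi_\eps+\Pi_D-4\Pi_\lambda$ is
\be
W=2T(B_{xx}-2B_{x0}+B_{00})+\frac{4Tx}{p^2}(B_{xx}-B_{x0}).
\label{W}
\ee
At large $p$, $W$ falls as $x^2/p^4$. At small $p$ it has a pole $4\eps TA/p^2$, which is the induced $\eps$-scalar mass (compare Ref.~\cite{pt}). We set the renormalized $\eps$-scalar mass to zero at $Q$, so that $\overline{\rm DR}$ and \drp\ masses agree there. Since $A=-\kappa x/\eps+\dots$, its counterterm replaces $W$ by
\be
\widehat W=W+4\kappa Tx/p^2 .
\ee

Now give one light scalar a background value. This direction is $F$-flat, so the light sector remains supersymmetric, and its self-energy $\Pi^{AB}_{\rm light}$ is the same for all components of the vector multiplet. Each bosonic component contributes $\frac12\int_p{\rm tr}\ln(1+g^2\Pi)$ to the potential, and the gaugino contributes $-4$ times this. The heavy--light cross term is therefore
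\be
V\supset-\frac{g^4}{2}\int_p\widehat W\,\sum_A\Pi^{AA}_{\rm light}.
\ee

Choose $\lambda$ between the light masses and $\sqrt x$. For $p<\lambda$ the part of $\widehat W$ proportional to $x$ is $O(\eps)$. It multiplies an integral made finite by the light masses, including those induced by the background, so it drops out. In particular the low-energy theory has no $\eps$-scalar mass, as \drp\ requires. For $p>\lambda$ we use the OPE
\be
\frac12\sum_A\Pi^{AA}_{\rm light}=\frac1{p^2}\sum_jc_j(t;\eps)\,\phi_j^\dagger\phi_j+\dots,
\qquad t=\ln\frac{p^2}{Q^2},
\ee
with renormalized operators. Hence $\delta m_j^2$ is the minimally subtracted value of $-g^4\int_{p>\lambda}\widehat Wc_j/p^2$.

Only the counterterm in $\widehat W$ causes a divergence, and only at large $p$. We separate its integral over $p>Q$, using
\[
\int_p=\kappa N\int dt\,p^4e^{-\eps t},\qquad
N=\frac{e^{\gamma_E\eps}}{\Gamma(2-\eps)}=1+\eps+\Big(1-\frac{\zeta_2}{2}\Big)\eps^2+\dots
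\]
Everything else converges in $d=4$, even as $\lambda\to0$. There $c_j$ is a polynomial in $t$ at each order, so we need only the Mellin transform of $W$. The standard two-loop vacuum integrals, continued in the exponent $\nu$, are
\be
\int_p\frac{\{B_{xx},\,B_{x0}\}}{(p^2)^\nu}=\kappa^2x^{2-\nu}\,\Gamma(2-\nu)\Gamma(\nu-1)\Gamma(\nu-2)
\Big\{\frac{\Gamma(\nu-1)}{\Gamma(2\nu-2)},\ \frac1{\Gamma(\nu)}\Big\},
\ee
and the $B_{00}$ term is scaleless. Inserting these in Eq.~(\ref{W}) gives, for $-1<s<0$,
\begin{align}
\int_p\frac{W}{p^2}e^{-st}&=4\kappa^2Tx\,e^{-sL}M(s),\nonumber\\
M(s)&=\Gamma(1-s)\Gamma(s)\Gamma(s-1)\Big[\frac{(2+s)\Gamma(1+s)}{\Gamma(2+2s)}-\frac2{\Gamma(2+s)}\Big]\nonumber\\
&=\frac1s+2\zeta_2-3+(7-4\zeta_3)s+O(s^2).
\end{align}
The counterterm over $p<Q$ adds $-1/s$ to $e^{-sL}M(s)$ and removes the pole. Writing $c_j(t;0)=\sum_nc_{jn}t^n$, we obtain, to all orders in the Yukawa couplings,
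\be
\delta m_j^2=-4\kappa^2g^4Tx\Big[\sum_nc_{jn}I_n+r_j\Big],
\label{master}
\ee
\be
I_n=(-\partial_s)^n\Big[e^{-sL}M(s)-\frac1s\Big]_{s=0},\qquad
r_j=\Big[N\int_0^\infty dt\,e^{-\eps t}c_j(t;\eps)\Big]_{\eps^0}.
\ee
The poles discarded in $r_j$ contain no $\ln x$, and are absorbed by the soft mass counterterms. We will need
\be
I_0=-(\ell+1),\qquad I_1=-\tfrac12\big[P(\ell)+1\big].
\ee

\paragraph{Three loops.}
It remains to find $c_j$. We compute it from $\Pi_D$, since only scalars couple to $D$. The massless one-loop integrals are $B_{00}=\kappa G_0e^{-\eps t}$ and $\int_k1/[k^4(k+p)^2]=-\kappa G_1e^{-\eps t}/p^2$, where
\be
G_1=(1-2\eps)G_0=\frac{e^{\gamma_E\eps}\Gamma(\eps)\Gamma(1-\eps)^2}{\Gamma(1-2\eps)}=\frac1\eps-\frac{\zeta_2}{2}\eps+\dots
\ee
At tree level, exchange of $\phi_j$ gives $c_j=C_j$. At one loop there are three graphs for each Yukawa coupling. In units of $n_{fj}a_fe^{-\eps t}$ they are as follows.
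\begin{enumerate}
\item Both currents lie on a loop of one of the other two fields, with one insertion of the mass squared that the background gives it. This yields $({\cal C}_f-C_j)G_1$.
\item One current lies on the $\phi_j$ line and the other on the loop. By gauge invariance the generators of the other two fields sum to minus that of $\phi_j$, and this yields $2C_jG_0$.
\item The self-energy of the exchanged $\phi_j$ yields $-C_jG_0$.
\end{enumerate}
With a superscript $b$ for bare quantities,
\be
c_j^b=C_j+\sum_fn_{fj}a_f^b\,e^{-\eps t}\big[({\cal C}_f-C_j)G_1+C_jG_0\big].
\label{cbare}
\ee

Both $c_j$ and $m_j^2$ multiply $\phi_j^\dagger\phi_j$, so they renormalize in the same way. For a single coupling $a$, the spurion rule~\cite{yamada} gives $(m_j^2)^b=m_j^2-(\sum_km_k^2)\,a\partial_a\ln Z_j$, where $a\partial_a\ln Z_j=\gamma_j/(\sum_k\gamma_k-\eps)$ and $k$ runs over the three fields. Inverting this relation,
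\be
c_j=c_j^b-\frac{\gamma_j}{\eps}\sum_kc_k^b .
\label{ren}
\ee
At one loop the subtractions for different $f$ add, and we find
\be
c_j(t;\eps)=C_j+\sum_fn_{fj}a_f\Big[{\cal C}_f\Big(G_1e^{-\eps t}-\frac1\eps\Big)+2\eps G_0C_je^{-\eps t}\Big].
\ee
This is finite, and gives
\be
c_j(t;0)=C_j+\sum_fn_{fj}a_f\,(2C_j-{\cal C}_ft),\qquad
r_j=C_j+\sum_fn_{fj}a_f\Big(3C_j-\frac{{\cal C}_f}{2}\Big).
\ee
Substitution in Eq.~(\ref{master}) gives Eq.~(\ref{three}).

\paragraph{Four loops.}
We now keep only $g_3$ and $y_t$, and take $j=H_u$. The background gives the top multiplets a mass $m_t$, which we also use as a subscript on $B$. The $b_L$ and Higgs multiplets stay massless. We need the term of order $m_t^2$ in the two-loop $\Pi_D$, expanding under the integrals. Define
\be
G_2=\frac{e^{\gamma_E\eps}\Gamma(2\eps)\Gamma(1-\eps)\Gamma(1-2\eps)}{\Gamma(1+\eps)\Gamma(1-3\eps)},\qquad
K=\frac{G_0(G_1-2G_2)}{\eps}=\frac{6\zeta_3+9\zeta_4\eps+\dots}{1-2\eps}.
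\ee
Here $K$ is the massless two-loop kite integral~\cite{ct}. There are three classes of graphs. We omit their common color factor $\frac12\delta^{AB}$ and quote results in units of $\kappa^2y_t^2m_t^2e^{-2\eps t}/p^2$.
\begin{enumerate}
\item The quartic vertex $y_t^2|\tilde Q\tilde U|^2$, with one current on each bubble, gives $2y_t^2(B_{m_tm_t}^2+B_{00}B_{m_tm_t})$. Its $m_t^2$ term is $12G_0G_1$.
\item A Higgs boson is exchanged across the loop. It is neutral for a $\tilde t_L$ or $\tilde t_R$ loop, and charged for a $\tilde t_L\tilde b_L$ loop. Each case gives $2K$, for a total of $6K$.
\item A self-energy is inserted on a squark line of momentum $k$. Summing scalar and fermion loops, the self-energies divided by $y_t^2$ are
\[
\tilde t_R:\ (k^2-m_t^2)B_{m_t0}+k^2B_{00},\qquad
\tilde t_L:\ (k^2-m_t^2)B_{m_t0}-m_t^2B_{00},\qquad
\tilde b_L:\ k^2B_{m_t0}.
\]
Using $B_{m_t0}=B_{00}[1+(1-2\eps)m_t^2/k^2+\dots]$ and expanding the stop propagators as well, the $m_t^2$ term is
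\[
y_t^2m_t^2\int_kB_{00}(k)\Big[\frac{12(1+\eps)}{k^4(k+p)^2}+\frac{6}{k^2(k+p)^4}\Big].
\]
Each of the two integrals gives $-12G_0G_2$.
\end{enumerate}
The sum is $6(1+2\eps)K$. The color sum $\frac12\sum_A\frac12=2$ then gives
\be
c_{H_u}^b=8a_t^bG_1e^{-\eps t}+12(a_t^b)^2(1+2\eps)Ke^{-2\eps t}.
\ee
In Eq.~(\ref{ren}) we use $a_t^b=a_t(1+6a_t/\eps)$ and $\gamma_{H_u}=3a_t-9a_t^2$. From Eq.~(\ref{cbare}), $\sum_kc_k^b=\frac83+a_te^{-\eps t}(12G_1+4G_0)$. The coefficient of $a_t^2$ in $c_{H_u}$ becomes
\be
\frac{24}{\eps}-24G_0e^{-\eps t}+12(1+2\eps)Ke^{-2\eps t}
\ \xrightarrow{\ \eps\to0\ }\ 24t-48+72\zeta_3 .
\ee
All poles cancel, as they must. The corresponding part of $r_{H_u}$ is
\be
\Big[N\Big(\frac{24}{\eps^2}-\frac{12G_0}{\eps}+\frac{4(1+2\eps)K}{\eps}\Big)\Big]_{\eps^0}=-60+120\zeta_3+36\zeta_4 .
\ee
Substitution in Eq.~(\ref{master}) gives Eq.~(\ref{four}).

\paragraph{Checks from the renormalization group.}
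The soft mass $\beta$-function of Jack, Jones and Pickering~\cite{jjp} implies, at the orders considered,
\be
\frac{d\,\delta m_j^2}{d\ln Q}=2a\frac{\partial\gamma_j}{\partial a}\sum_k\delta m_k^2
+4\kappa g^4S\,(1+2C_A\kappa g^2)\frac{\partial\gamma_j}{\partial g^2},
\qquad S=\sum_iT_im_i^2,
\label{rg}
\ee
where $C_A$ is the adjoint Casimir. No gauge contribution to $\gamma_j$ was used above, so this is an independent test.

At three loops $\gamma_j\supset2\kappa g^2n_ja({\cal C}-2C_j)$. In units of $4\kappa^2g^4Tx\,n_ja$, both sides of Eq.~(\ref{rg}) equal $2{\cal C}(\ell+1)-4C_j$.

At four loops, write $\gamma_{H_u}\supset\eta\,\kappa g_3^2a_t^2$ and use $da_t/d\ln Q=12a_t^2$. In units of $4\kappa^2g_3^4Tx\,a_t^2$, Eq.~(\ref{rg}) reads
\be
-48P-48\ell+48-144\zeta_3=-48P-48\ell-24+\eta .
\ee
Our result thus requires $\eta=72-144\zeta_3$. This is precisely the coefficient in the three-loop anomalous dimension of Ferreira, Jack and Jones~\cite{fjj}. These checks fix the logarithms only. The constant terms rest on the direct calculation.

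Eq.~(\ref{rg}) also gives the two highest logarithms of the other four-loop top/QCD term, of order $y_t^2g_3^6$, for a common squark mass. Let $u=\kappa g_3^2$. The inputs are~\cite{fjj}
\[
\frac{du}{d\ln Q}=-6u^2,\quad \frac{da_t}{d\ln Q}\supset-\frac{32}{3}ua_t,\quad
\gamma_{Q,U}\supset-\frac83u-\frac89u^2,\quad \gamma_{H_u}\supset16ua_t .
\]
Write the stop and Higgs shifts as $\frac{16}3u^2S\,[\ell+uq(\ell)]$ and $\frac{16}3u^2S\,a_t[-3P+uz(\ell)]$. Then $q'=-6\ell+\frac{20}3$ and $2z'=68P-12q-64\ell+{\rm const}$, so that
\be
\Sigma_u^u\supset\frac{16}{3}\kappa^3g_3^6a_tS\Big[\frac{52}{3}\ell^3-2\ell^2+O(\ell)\Big].
\label{g6}
\ee

\paragraph{A term that no degeneracy removes.}
Since $P\ge p_0>0$, every heavy squark contributes to the three-loop term in Eq.~(\ref{four}) with the same sign:
\be
\Sigma_u^u\big|_{y_t^2g_3^4}\le-16\,p_0\,\kappa^3y_t^2g_3^4\sum_iT_{3i}m_i^2<0 .
\label{sign}
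\ee
This holds for all masses and all $Q$. The one- and two-loop contributions of a multiplet, by contrast, change sign as $Q$ is varied. The positivity of $p_0$ cannot be inferred from the renormalization group.

Moreover $d^2(xP)/dx^2=2(\ell+2)/x$, which is positive for $x\ge Q^2$. Let $\bar m^2$ be the mean squared mass of the eight heavy squarks, all taken to lie above $Q$. Jensen's inequality gives
\be
\big|\Sigma_u^u\big|_{y_t^2g_3^4}\ge64\,\kappa^3y_t^2g_3^4\,\bar m^2P(\bar\ell),
\label{jensen}
\ee
where $\bar\ell$ is $\ell$ evaluated at $\bar m$. Equality holds only for degenerate squarks. Degeneracy therefore minimizes this term, but cannot make it small.

For numerical illustration we take large $\tan\beta$, $Q=2.5$ TeV as in Ref.~\cite{bbpt}, and the representative values $g_3^2=1.0$, $y_t^2=0.65$, $g_2^2=0.40$ and $g_Y^2=0.13$. In units of $m_Z^2/2$ the right side of Eq.~(\ref{jensen}) is $0.254\,(\bar m/10\ {\rm TeV})^2P(\bar\ell)$. If this term is counted as a separate entry of $\Delta_{EW}$, then $\Delta_{EW}\le30$ requires $\bar m\lesssim24$ TeV for every spectrum. Heavier squarks are natural only if terms of different orders in the couplings cancel.

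\paragraph{The four patterns.}
It is reasonable to allow such a cancellation among terms proportional to the same mass. We therefore sum over each degenerate block. For a block of mass $m$ with $\sum d_iY_i=0$, and neglecting $y_b$ and $y_\tau$, Eqs.~(\ref{FI}) and (\ref{three}) give
\be
\Sigma_u^u=\kappa^2m^2\Big\{g_Y^2{\cal A}\,(2\ell+\pi^2-7)+E\ell+a_t\big[3E(2\ell-1)-FP(\ell)\big]\Big\},
\label{block}
\ee
\[
{\cal A}=\sum_{i,\alpha}d_iY_ig_\alpha^2C_{\alpha i},\qquad
E=3g_2^4T_2+g_Y^4T_Y,\qquad
F=16g_3^4T_3+9g_2^4T_2+\tfrac{13}{3}g_Y^4T_Y .
\]
Here $T_\alpha$ is summed over the block. Table~\ref{tab} lists the values of Eq.~(\ref{block}) when both heavy generations contain the block at the same mass.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clccrrrr}
\hline
&&&&\multicolumn{2}{c}{20 TeV}&\multicolumn{2}{c}{30 TeV}\\
pattern&block&$(T_3,T_2,T_Y)$&${\cal A}$&2&2+3&2&2+3\\
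\hline
1&$QUD$&$(2,\frac32,\frac{11}6)$&$\frac34(g_2^2-g_Y^2)$&18&$-1$&53&$-8$\\
&$LE$&$(0,\frac12,\frac32)$&$-\frac34(g_2^2-g_Y^2)$&4&4&12&11\\
2&$QL$&$(1,2,\frac23)$&$\frac43g_3^2-\frac29g_Y^2$&33&22&92&59\\
&$UDE$&$(1,0,\frac83)$&$-\frac43g_3^2+\frac29g_Y^2$&$-10$&$-20$&$-27$&$-56$\\
3&$QUE$&$(\frac32,\frac32,\frac52)$&$-\frac43g_3^2+\frac34g_2^2+\frac5{36}g_Y^2$&8&$-7$&25&$-21$\\
&$DL$&$(\frac12,\frac12,\frac56)$&$\frac43g_3^2-\frac34g_2^2-\frac5{36}g_Y^2$&14&9&40&24\\
4&all&$(2,2,\frac{10}3)$&0&22&3&65&3\\
\hline
\end{tabular}
\caption{$\Sigma_u^u/(m_Z^2/2)$ from Eq.~(\ref{block}) for two heavy generations, at two loops (2) and with the three-loop terms added (2+3). The group factors are per generation.}
\label{tab}
\end{table}

At 30 TeV the largest two-loop entries of the four patterns are 53, 92, 40 and 65, so all four would be unnatural. Even $SO(10)$ degeneracy would be limited to 22 TeV. With the three-loop terms, the largest entries become 11, 59, 24 and 3 in magnitude.

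The cancellation works when color and weak isospin are balanced within a block. It fails for the block $\{U,D,E\}$, which has color but no weak isospin. There the two- and three-loop terms add, and their sum reaches 30 near 23 TeV. The block $\{Q,L\}$ reaches 30 at about the same mass.

The large three-loop effect does not signal a breakdown of perturbation theory, since this is the first order at which $y_t$ and $g_3$ act together. At 30 TeV the four-loop term in Eq.~(\ref{four}) reduces the $y_t^2g_3^4$ term by 1.5\%, and the displayed part of Eq.~(\ref{g6}) reduces it by 7\%. Together they move the $SO(10)$ entry from 3 to 8.

We have not computed the $O(\ell)$ remainder in Eq.~(\ref{g6}). Nor have we computed the three-loop terms without Yukawa couplings, all of which involve electroweak couplings in $\Sigma_u^u$. The small entries in the table should therefore not be read to better than roughly ten units at 30 TeV. This is an estimate and not a bound, and it leaves the $SU(5)$ pattern marginal. The cancellation is also not enforced by a symmetry: it depends on the values of the couplings and on $m/Q$.

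\section{Conclusions}

Degeneracy removes the one-loop effect of heavy squarks and sleptons on the weak scale, but does not decouple them. We have reduced their effect at order $g^4$, to all orders in the Yukawa couplings, to one explicit Mellin transform and a supersymmetric OPE coefficient. From this we obtained all Yukawa-dependent three-loop thresholds for the light scalars, and the four-loop $y_t^4g_3^4$ threshold for $m_{H_u}^2$.

The $y_t^2g_3^4$ term is negative for every spectrum. For masses of 20--30 TeV it is as large as the two-loop term, so three loops is the lowest order at which the naturalness of a degenerate spectrum can be judged. At that order the four patterns are no longer equivalent. Separate left/right degeneracy becomes unnatural near 23 TeV. The squark/slepton and $SO(10)$ patterns, and marginally the $SU(5)$ pattern, remain natural at 30 TeV because the electroweak and top/QCD contributions largely cancel.

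\end{document}
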